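\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\phiv}{\phi^{\sf V}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Var}{Var}

\title{The Exact Approximation Threshold of Vertex Expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how well the vertex expansion
\[ \phiv(G)=\min_{S} \frac{n\,|N(S)|}{|S|\,|V\setminus S|} \]
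can be approximated in graphs of maximum degree $d$, up to a factor that tends to $1$ as $d$ grows, assuming the Small-Set Expansion (SSE) hypothesis. Louis, Raghavendra and Vempala showed that the answer has order $\min\{1,\sqrt{\eps\log d}\}$ when $\phiv(G)\le\eps$ and $d\ge 100/\eps$. We show that, for every $\eps$, it is $(1\pm o(1))\,\Gamma(\eps\ln d)$, where $\Gamma$ is given by a one-dimensional Gaussian variational problem. Both the algorithm and the hardness result are new.

The curve satisfies $\Gamma(x)\sim\sqrt{8x/\pi}$ as $x\to0$, so the optimal constant in front of $\sqrt{\eps\ln d}$ is $\sqrt{8/\pi}$. It also reaches its largest possible value $1$ at a finite point. As a result, already at degree $e^{64/\eps}$ it is SSE-hard to tell vertex expansion $\eps$ from vertex expansion $1-o(1)$.
\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a graph on $n$ vertices. For a nonempty proper subset $S$ of $V$, write $N(S)$ for the set of vertices outside $S$ that have a neighbor in $S$, and put
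\[ \phiv(S)=\frac{n\,|N(S)|}{|S|\,|V\setminus S|},\qquad \phiv(G)=\min_S\phiv(S). \]
The complement of a single vertex shows that $\phiv(G)\le n/(n-1)$, so the value $1$ is essentially perfect expansion. This paper is about the following question.

\begin{problem}\label{prob}
A graph has maximum degree at most $d$ and vertex expansion at most $\eps$. How small a value of $\phiv(S)$ can a polynomial-time algorithm guarantee?
\end{problem}

Louis, Raghavendra and Vempala \cite{lrv} gave an algorithm that achieves $O(\sqrt{\eps\log d})$. Their main theorem says that, for $d\ge100/\eps$, it is SSE-hard to distinguish $\phiv(G)\le\eps$ from
\begin{equation}\label{eq:lrv}
\phiv(G)\ge\min\{10^{-10},\,C\sqrt{\eps\log d}\}-\eta ,
\end{equation}
where $C>0$ is an unspecified constant and $\eta>0$ is arbitrary. The two bounds are a large constant factor apart, and the lower bound does not cover the case in which $\eps$ is small compared with $1/d$. We close both gaps.

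\paragraph{Related Work.}
Feige, Hajiaghayi and Lee \cite{fhl} gave an $O(\sqrt{\log n})$-approximation for vertex expansion. The algorithm of \cite{lrv} rounds a relaxation of the parameter $\lambda_\infty$ of Bobkov, Houdr\'e and Tetali \cite{bht}. A simpler relaxation is Roch's dual \cite{roch} of the fastest mixing Markov chain problem, whose value we call $\lambda^*$. Olesker-Taylor and Zanetti \cite{oz} proved a Cheeger inequality for it. Kwok, Lau and Tung \cite{klt} and Jain, Pham and Vuong \cite{jpv} improved that inequality to $\phiv=O(\sqrt{\lambda^*\log d})$. For very large degrees, Spalding-Jamieson \cite{sj} replaced $\log d$ by $\log n/\log\log n$. Ghoshal and Louis \cite{gl} studied the version for small sets. All of these bounds hold up to constant factors at best.

\paragraph{Small-Set Expansion Hypothesis.}
Our lower bound uses the same assumption as \cite{lrv}. This is the hypothesis of Raghavendra and Steurer \cite{rs} that it is NP-hard to tell whether a graph has a small set with almost no outgoing edges, or whether all sets of that size expand almost perfectly. It is stated precisely in Section~\ref{sec:prelim}. Recent preprints announce a proof of the Unique Games Conjecture \cite{ugc} and the NP-hardness of approximating uniform sparsest cut within every constant \cite{usc}. As far as we know the SSE hypothesis remains open, and we use neither preprint.

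\paragraph{Formal Statement of Results.}
Let $\Phi$ be the standard normal distribution function, and put
\[ Q(a,b)=\frac{1-a-b}{a(1-a)} . \]
Thus $\phiv(S)=Q(a,b)$ when $S$ has $an$ vertices and $V\setminus(S\cup N(S))$ has $bn$ vertices.

\begin{definition}\label{def:curve}
A \emph{profile} is a vector $t\in[0,\infty)^k$ of any length $k$. We write $\E_i$ for the average over $i\in[k]$. A pair $(a,b)$ is \emph{feasible} for $t$ if there are $p,q\in\R^k$ such that
\[ a=\E_i\Phi(-p_i),\qquad b=\E_j\Phi(-q_j),\qquad p_i+q_j\ge\sqrt{t_i+t_j}\quad\text{for all }i,j. \]
Let $\val(t)$ be the infimum of $Q(a,b)$ over feasible pairs, and let
\[ \Gamma(x)=\sup\{\val(t):\ \E_i t_i\le x/2\}. \]
\end{definition}

To picture this, take $k$ copies of the Gaussian line, and join a point of copy $i$ to a point of copy $j$ when their distance is less than $\sqrt{t_i+t_j}$. Then $\val(t)$ is the least vertex expansion of a union of left half-lines. We will see that
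\begin{equation}\label{eq:curve}
1-e^{-\sqrt{8x/\pi}}\ \le\ \Gamma(x)\ \le\ \min\bigl\{1,\sqrt{8x/\pi}\bigr\},
\qquad\text{and}\qquad \Gamma(x)=1\ \text{ for }x\ge64 .
\end{equation}

\begin{theorem}[Algorithm]\label{thm:algo}
For every $\gamma>0$ there are $d_0$ and a randomized polynomial-time algorithm with the following property. Given $d\ge d_0$ and a graph $G$ with more than $d$ vertices and maximum degree at most $d$, it outputs with probability at least $2/3$ a set $S$ with
\[ \phiv(S)\le(1+\gamma)\,\Gamma\bigl(\phiv(G)\ln d\bigr). \]
\end{theorem}

The proof also gives a Cheeger inequality with an explicit constant:
$\phiv(G)\le(1+o(1))\sqrt{(32/\pi)\lambda^*\ln d}$. Our main theorem is the matching lower bound.

\begin{theorem}[Hardness]\label{thm:main}
For every $\gamma>0$ there are $d_0$ and $c>0$ such that, for all $d\ge d_0$ and all $\eps\in(0,1/2)$, it is SSE-hard to distinguish the following cases for a graph of maximum degree at most $d$.
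\begin{description}
\item[\textsc{Yes}:] Some set $S$ with $c\le|S|/n\le1/2$ has $\phiv(S)\le\eps$.
\item[\textsc{No}:] Every set $S$ with $d^{-2}\le|S|/n\le1-d^{-2}$ has $\phiv(S)\ge(1-\gamma)\,\Gamma(\eps\ln d)$.
\end{description}
If $\eps\ge(\ln d/d)^2$, and in particular if $d\ge100/\eps$, the \textsc{No} case holds for sets of every size. The reduction is deterministic.
\end{theorem}

For Problem~\ref{prob}, the size restriction that remains at very small $\eps$ makes no difference.

\begin{corollary}\label{cor:search}
Assume the SSE hypothesis and ${\sf NP}\ne{\sf RP}$. For every $\gamma\in(0,1)$, every $d\ge d_0(\gamma)$ and every $\eps\in(0,1/2)$, no randomized polynomial-time algorithm finds a set with $\phiv(S)\le(1-\gamma)\Gamma(\eps\ln d)$ in all graphs with maximum degree at most $d$ and $\phiv(G)\le\eps$.
\end{corollary}

So the answer to Problem~\ref{prob} is $(1\pm o(1))\Gamma(\eps\ln d)$ as $d\to\infty$, uniformly in $\eps$. When $\eps\ln d$ is small, the best constant $C$ in \eqref{eq:lrv} is $\sqrt{8/\pi}$, with natural logarithms. At the other end of the curve, Theorem~\ref{thm:main} and \eqref{eq:curve} raise $10^{-10}$ to the largest possible constant.

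\begin{corollary}\label{cor:perfect}
For $d\ge\max\{d_0(\gamma),e^{64/\eps}\}$ it is SSE-hard to distinguish $\phiv(G)\le\eps$ from $\phiv(G)\ge1-\gamma$ in graphs of maximum degree at most $d$.
\end{corollary}

The exponent has the right order. For $d_0\le d\le e^{1/(3\eps)}$, Theorem~\ref{thm:algo} distinguishes $\phiv(G)\le\eps$ from $\phiv(G)\ge0.95$.

We do not remove the SSE hypothesis. Our constants are sharp only in the limit of large degree, and they refer to the normalization $\phiv$ used in \cite{lrv}.

\section{Proof Overview}

\paragraph{The Algorithm.}
The relaxation $\lambda^*$ gives each vertex a vector and a budget. Suppose that the lengths of the vectors, or their components in some fixed direction, have noticeable variance. Then a sweep cut has expansion $o(\sqrt{\eps\ln d})$. Otherwise a random projection spreads the vertices on the line like a standard Gaussian, a phenomenon that goes back to Diaconis and Freedman \cite{df}. The projected graph then nearly fits inside the picture of Definition~\ref{def:curve}, with the rescaled budgets as its profile.

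\paragraph{The Gadget.}
We use a gadget with three states: absent, present and marked. It is a variant of the four-state path of \cite{lrv} in which the two middle states are merged. The marked state serves as the separator and lies exactly halfway between the other two. This makes the spectral gap as large as the relaxation permits. Different parts of the graph use different marking rates, as prescribed by a nearly extremal profile.

\paragraph{Reduction from Small-Set Expansion.}
As in \cite{rst,lrv}, a node of the instance is a multiset of vertices of the SSE graph, and the names of absent vertices are forgotten. The analysis in \cite{lrv} passes to the individual copies of the gadget and loses a constant factor in doing so. We work on the whole product space instead. Symmetry and small-set expansion imply that the Doob martingale of any set, after one step of smoothing, has small increments. The inductive method of De, Mossel and Neeman \cite{dmn} then shows that any two sets are joined by nearly as much weight as opposite half-spaces of the same measures.

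\paragraph{Degree Reduction.}
A sampling argument with additive error needs the degree to grow as $\eps$ shrinks. We use an expander replacement, in the tradition of \cite{py}, whose errors are all proportional to the size of the separator. This is why $d_0$ does not depend on $\eps$.

\subsection{Notation}
On an unweighted graph, $\mu$ is the uniform probability measure. We write $\varphi=\Phi'$, $c_0=\sqrt{8/\pi}$ and $y^+=\max\{y,0\}$. Norms of functions are $L_2$ norms under the relevant probability measure.

\subsection{Organization}
Section~\ref{sec:prelim} has the preliminaries and Section~\ref{sec:gauss} the Gaussian estimates. Sections~\ref{sec:gadget} and~\ref{sec:reduction} build and analyze a weighted instance, and Section~\ref{sec:degree} reduces its degree. Theorem~\ref{thm:main} is proved in Section~\ref{sec:hardness}, Theorem~\ref{thm:algo} in Section~\ref{sec:algo}, and Corollary~\ref{cor:search} in the appendix.

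\section{Preliminaries}\label{sec:prelim}

\paragraph{Separations.}
A \emph{separation} is a pair $(A,B)$ of disjoint vertex sets with no edge between them. It satisfies $\phiv(A)\le Q(\mu(A),\mu(B))$. On the region $a+b\le1$, the function
$Q(a,b)=\frac1a\bigl(1-\frac b{1-a}\bigr)$ is nonincreasing in each variable and is at most $1/a$. With $s=1-a-b=Q(a,b)\,a(1-a)$, we also have
\begin{equation}\label{eq:Q}
Q(a,b)\le1-\theta\quad\Longrightarrow\quad s\le a,\qquad b\ge\theta(1-a),\qquad s\le Q(a,b)\,\frac{\min\{a,b\}}\theta .
\end{equation}

\paragraph{Weighted Graphs.}
A \emph{weighted graph} $(\mathcal V,\mu,w)$ consists of a finite set of nodes, a probability measure $\mu$ of full support, and a symmetric function $w\ge0$ with $\sum_Yw(X,Y)\le\mu(X)$ for every node $X$. We put $w(A,B)=\sum_{X\in A,Y\in B}w(X,Y)$. The graph has \emph{resolution} $N$ if all the numbers $\mu(X)$ and $w(X,Y)/\mu(X)$ are multiples of $1/N$.

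\paragraph{Expanders.}
For each $\kappa>0$ there is $D_1$ such that one can construct in polynomial time, on any number of vertices, a $D_1$-regular multigraph whose nontrivial normalized eigenvalues lie in $[-\kappa,\kappa]$. To obtain it, add loops to the explicit expanders of \cite[Section 2]{dinur} and take a power. Suppose two sets of densities $\alpha,\beta$, not necessarily disjoint, have no edge between them. Then the expander mixing lemma gives
\begin{equation}\label{eq:mixing}
\alpha\beta\le\kappa^2(1-\alpha)(1-\beta).
\end{equation}

\paragraph{Small-Set Expansion Hypothesis.}
The edge expansion of a set in a regular graph is the probability that one step of the random walk, started uniformly in the set, leaves it. Raghavendra, Steurer and Tulsiani \cite{rst} showed that the hypothesis of \cite{rs} is equivalent to the following form, which is also the one used in \cite{lrv}.

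\begin{hypothesis}\label{hyp}
For all $\eta>0$ and $M>1$ there is $\delta>0$ such that the following cases are NP-hard to distinguish for a regular graph.
\begin{description}
\item[\textsc{Yes}:] Some set of measure $\delta$ has edge expansion at most $\eta$.
\item[\textsc{No}:] Every set with measure in $(\delta/M,M\delta)$ has edge expansion at least $1-\eta$.
\end{description}
\end{hypothesis}

A problem is \emph{SSE-hard} if this hypothesis implies that it is NP-hard. We always take $\eta=M^{-2}$. We may assume $\delta\le1/M$, since otherwise the whole vertex set violates the \textsc{No} condition. If $K$ is the random walk operator of a \textsc{No} instance, then
\begin{equation}\label{eq:no}
\langle 1_W,K1_W\rangle\le\delta/M\qquad\text{whenever }\mu(W)<M\delta .
\end{equation}
Indeed, either $\mu(W)\le\delta/M$, or the left side is at most $\eta M\delta$.

\section{Gaussian Isoperimetry and the Curve $\Gamma$}\label{sec:gauss}

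We start with two observations about a feasible pair $(a,b)$. Adding constants to $p$ and $q$ shows that every coordinatewise smaller pair of positive numbers is feasible too. Also, some $j$ has $-q_j\ge\Phi^{-1}(b)$, and so
\begin{equation}\label{eq:star}
1-a=\E_i\Phi(p_i)\ \ge\ \E_i\Phi\bigl(\sqrt{t_i}+\Phi^{-1}(b)\bigr).
\end{equation}
The same holds with $a$ and $b$ exchanged.

\begin{lemma}\label{lem:radius}
Let $L>0$ and $\E_it_i\le L^2/2$. The numbers $r_i=L/4+\min\{t_i/(2L),\sqrt{2t_i}\}$ satisfy
\[ r_i+r_j\ge\sqrt{t_i+t_j},\qquad \E_ir_i\le L/2,\qquad (\E_ir_i^2)^{1/2}\le5L/4 .\]
\end{lemma}
\begin{proof}
Let $t_i\ge t_j$. If $t_i\ge8L^2$, then $r_i\ge\sqrt{2t_i}\ge\sqrt{t_i+t_j}$. Otherwise $r_i+r_j=L/2+(t_i+t_j)/(2L)\ge\sqrt{t_i+t_j}$. The last two bounds follow from the first and the second term of the minimum, respectively.
\end{proof}

\begin{lemma}\label{lem:curve}
The bounds \eqref{eq:curve} hold. The lower bound holds already for the one-entry profile $t=(x/2)$.
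\end{lemma}
\begin{proof}
Since $\Gamma$ is nonnegative and nondecreasing, we may assume $L=\sqrt x>0$.

\emph{Upper bounds.} Every $a\in(0,1)$ occurs in a feasible pair, and $Q\le1/a$. Hence $\Gamma\le1$. Next take $p_i=r_i-\tau$ and $q_i=r_i+\tau$, with $r$ from Lemma~\ref{lem:radius} and $\tau$ chosen so that $a=1/2$. Then $1-a-b=\E_i[\Phi(\tau+r_i)-\Phi(\tau-r_i)]\le L/\sqrt{2\pi}$, so $Q(a,b)\le c_0L$.

\emph{Lower bound.} The hazard rate $H=\varphi/(1-\Phi)$ is convex \cite{sampford}. So the derivative of $\ln\frac{\Phi}{1-\Phi}$ at any $u$ is $H(u)+H(-u)\ge2H(0)=c_0$. A pair that is feasible for $(x/2)$ has $\Phi^{-1}(1-b)-\Phi^{-1}(a)\ge L$, and therefore $(1-a)(1-b)\ge e^{c_0L}ab$. Consequently
\[ 1-a-b=(1-a)(1-b)-ab\ge(1-e^{-c_0L})(1-a)(1-b)\ge(1-e^{-c_0L})\,a(1-a). \]

\emph{The value at $64$.} Fix $\ell$. Take a profile with $\sqrt{t_i}\in\{4\cdot2^j:0\le j\le\ell\}$ in which exactly an $8^{-j}$ fraction of the entries have $\sqrt{t_i}\ge4\cdot2^j$. Its mean is at most $32$. Let $(a,b)$ be feasible and write $b=\Phi(-v)$. Note that $Q(a,b)\ge1$ if $(1-a)^2\ge b$. We apply \eqref{eq:star} in three ranges.
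\begin{itemize}
\item If $v\le2$, then $(1-a)^2\ge1-2\Phi(v-4)\ge1-\Phi(v)=b$. Here we used $\Phi(v)/\Phi(v-4)\ge\Phi(2)/\Phi(-2)>2$, which follows from log-concavity.
\item If $2<v\le4\cdot2^\ell$, the least $j\ge0$ with $4\cdot2^j\ge v$ has $2^j\le v/2$. Thus $1-a\ge8^{-j}/2\ge4/v^3$, and $(1-a)^2\ge16/v^6\ge e^{-v^2/2}\ge b$.
\item If $v>4\cdot2^\ell$, then $Q(a,b)\ge1-\Phi(-v)/\Phi(4-v)$, which tends to $1$ uniformly as $\ell\to\infty$.
\end{itemize}
Hence $\Gamma(64)=1$.
\end{proof}

The next lemma says that very unbalanced pairs are never needed.

\begin{lemma}\label{lem:balanced}
For each $\gamma\in(0,1)$ there is $m>0$ such that every profile with $\E_it_i\le32$ has a feasible pair with $a,b\ge m$ and $Q(a,b)\le\val(t)+\gamma$.
\end{lemma}
\begin{proof}
Put $\theta=\gamma/3$. If $\E_i\sqrt{t_i}\le\theta/4$, take $p_i=q_i=\sqrt{t_i}$. Then $a=b\ge1/2-\theta/10$ and $Q\le\theta$.

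If $\val(t)\ge1-2\theta$, take $p_i=\sqrt{t_i}-\tau$ and $q_i=\sqrt{t_i}+\tau$. Markov's inequality gives $1-a\le\Phi(-\tau/2)+128/\tau^2$ and $b\ge\Phi(-\tau-8)/2$. For a large $\tau=\tau(\theta)$ we get $Q\le1/a\le1+\theta$.

In the remaining case, take any feasible pair with $Q\le\val(t)+\theta<1-\theta$. By \eqref{eq:Q}, $1-a\le b/\theta$ and $1-b\le2a\le a/\theta$. By the Paley--Zygmund inequality, at least a $\theta^2/2048$ fraction of the entries have $\sqrt{t_i}\ge\theta/8$. So \eqref{eq:star} shows that $u=\Phi^{-1}(\min\{a,b\})$ satisfies
\[ \Phi(u+\theta/8)/\Phi(u)\le2048/\theta^3 . \]
The left side tends to infinity as $u\to-\infty$. Hence $u$ is bounded below in terms of $\theta$.
\end{proof}

\begin{lemma}\label{lem:cont}
$\Gamma$ is continuous, and $\Gamma((1+\theta)x)/\Gamma(x)\to1$ as $\theta\to0$, uniformly in $x>0$.
\end{lemma}
\begin{proof}
Let $x<x'\le64$, let $t'$ be a profile of mean at most $x'/2$, and put $t=(x/x')t'$. Take $p,q$ for $t$ from Lemma~\ref{lem:balanced}, and add $\sqrt{t_i'}-\sqrt{t_i}$ to both $p_i$ and $q_i$. The new vectors satisfy the constraints for $t'$, and $a,b$ change by at most $\sqrt{x'}-\sqrt x$. Since $Q$ is uniformly continuous on $\{a,b\ge m/2,\ a+b\le1\}$, we get $\Gamma(x)\le\Gamma(x')\le\Gamma(x)+2\gamma$ when $x'-x$ is small. This proves continuity. The second claim follows from continuity on compact subintervals of $(0,\infty)$, and from \eqref{eq:curve} near $0$ and $\infty$.
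\end{proof}

\paragraph{Opposite Half-Spaces.}
Let $0<\rho<1$ and $\sigma=\sqrt{1-\rho^2}$. For $a=\Phi(u)$ and $b=\Phi(v)$ put
\[ J_\rho(a,b)=\Pr[G_1\le u,\ G_2\le v]=\int_{-\infty}^u\varphi(y)\,\Phi\Bigl(\frac{v+\rho y}\sigma\Bigr)dy, \]
where $G_1,G_2$ are standard Gaussians with correlation $-\rho$. This function on $[0,1]^2$ is symmetric, $1$-Lipschitz in each variable, and smooth in the interior. If $\psi$ is the joint density at $(u,v)$, differentiation gives
\begin{equation}\label{eq:hess}
\partial_{aa}J_\rho=\frac{\rho\,\psi}{\varphi(u)^2},\qquad
\partial_{ab}J_\rho=\frac{\psi}{\varphi(u)\varphi(v)},\qquad
\partial_{bb}J_\rho=\frac{\rho\,\psi}{\varphi(v)^2}.
\end{equation}
This computation is due to Mossel and Neeman \cite{mn}. Convexity in $a$ gives $J_\rho(a,b)\le ab$, and clearly $J_\rho(a,b)\ge a+b-1$.

\begin{lemma}\label{lem:tail}
For all real $u,v$, with $a=\Phi(u)$ and $b=\Phi(v)$,
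\[ J_\rho(a,b)\ge\frac\sigma{15}\,\min\{a,1-a\}\ \Phi\Bigl(\frac{u+v}\sigma-\sigma|u|-1\Bigr). \]
\end{lemma}
\begin{proof}
Restrict the integral to $u-\sigma/(1+|u|)\le y\le u$. On this interval $\varphi(y)\ge e^{-3/2}\varphi(u)$. Since $1-\rho\le\sigma^2$, we also have $v+\rho y\ge u+v-\sigma^2|u|-\sigma$. Finally, the standard bound $\Phi(-|u|)\le\varphi(u)\min\{\sqrt{\pi/2},1/|u|\}$ gives $\varphi(u)/(1+|u|)\ge\Phi(-|u|)/3$.
\end{proof}

\section{The Gadget}\label{sec:gadget}

Let $U$ be the vertex set of an instance of Hypothesis~\ref{hyp}, and let $U^*=\{u^*:u\in U\}$ be a \emph{marked} copy of it. Put $\Omega=\{\bot\}\cup U\cup U^*$. We extend the walk $K$ to $\Omega$: it fixes $\bot$ and acts separately on $U$ and on $U^*$. For $z,z'\in(0,1/2]$, define a distribution $\pi_{z,z'}$ on $\Omega^2$ as follows.
\begin{enumerate}
\item Let $\omega$ be $\bot$ with probability $1/2$, and otherwise a uniform element of $U$.
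\item Let $X=\omega$ with probability $1-z$. Otherwise \emph{mark} it: put $X=\omega^*$ if $\omega\in U$, and let $X$ be uniform in $U^*$ if $\omega=\bot$. Independently, obtain $Y$ from $\omega$ in the same way with rate $z'$.
\item Move $X$ and $Y$ independently by one step of $K$, and output the resulting pair.
\end{enumerate}
Both before and after the move, the first entry has the law $\pi_z$ that gives total masses $(1-z)/2$, $(1-z)/2$ and $z$ to $\{\bot\}$, $U$ and $U^*$, uniformly within each part.

\begin{lemma}\label{lem:corr}
Let $(X,Y)$ be the pair produced in step 2, and put $\rho(z,z')=\sqrt{(1-z/2)(1-z'/2)}$. Then $|\E f(X)g(Y)|\le\rho(z,z')\|f\|\|g\|$ for all $f,g$ of mean zero.
\end{lemma}
\begin{proof}
Given $X=u^*$, the value of $\omega$ is $u$ or $\bot$ with equal probability. So every function $F$ satisfies
\[ \E\Var[F(\omega)\mid X]=\frac z4\,\E_{u\in U}(F(u)-F(\bot))^2=\frac z2\,\E(F(\omega)-F(\bot))^2\ge\frac z2\Var F(\omega). \]
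Thus $F\mapsto\E[F(\omega)\mid X]$ has norm at most $\sqrt{1-z/2}$ on functions of mean zero. So does its adjoint $f\mapsto\E[f(X)\mid\omega]$. Since $X$ and $Y$ are independent given $\omega$, the Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\section{Hardness Reduction from SSE}\label{sec:reduction}

The parameters are $\gamma\in(0,1/10)$, a number $M\ge1/\gamma$, rational marking rates $z_1,\dots,z_k\in(0,\gamma]$, and a rational $h\in[0,\gamma]$. Take $\delta$ from Hypothesis~\ref{hyp} and put $R=\lceil\gamma/\delta\rceil$, so that $\gamma\le R\delta\le2\gamma$. We identify a family of $R$-element multisets over $\Omega$ with a \emph{symmetric} (permutation-invariant) subset of $\Omega^R$.

\paragraph{Reduction.}
The nodes are the pairs consisting of a \emph{type} $i\in[k]$ and an $R$-element multiset over $\Omega$. If $h>0$, there is one more node $\star$, the \emph{hub}, with $\mu(\star)=h$. For symmetric $A,B\subseteq\Omega^R$, put
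\begin{gather*}
\mu(\{i\}\times A)=\frac{1-h}k\,\pi_{z_i}^R(A),\qquad
w(\star,\{i\}\times A)=\frac hk\,\pi_{z_i}^R(A),\\
w(\{i\}\times A,\{j\}\times B)=\frac1{2k^2}\,\pi_{z_i,z_j}^R(A\times B).
\end{gather*}
This is a weighted graph, because $1/2+h\le1-h$. Let $\Delta$ be the degree of the SSE graph. Each value of $\pi_{z_i}$ is a fixed rational times $1$ or $1/|U|$, and each value of $\pi_{z_i,z_j}$ is an integer multiple of a fixed rational times $(|U|\Delta)^{-2}$. Hence, for fixed parameters, the resolution and the construction time are polynomial.

\begin{proposition}[Completeness]\label{prop:complete}
In the \textsc{Yes} case there are disjoint node sets $A,B$ with
\[ (1-3\gamma)\frac{R\delta}2\le\mu(A)\le\gamma,\qquad 1-\mu(A)-\mu(B)\le R\delta\,\E_iz_i+h,\qquad w(A,B)\le M^{-2}. \]
\end{proposition}
\begin{proof}
Let $S_0\subseteq U$ be the non-expanding set. Let $A$ consist of the nodes whose multiset contains an unmarked element of $S_0$. Let $B$ consist of those whose multiset contains no element of $S_0$, marked or not. In type $i$, the set $A$ has relative measure $1-(1-(1-z_i)\delta/2)^R$. This lies between $(1-2\gamma)R\delta/2$ and $R\delta/2$, which gives the first claim. A node outside $A\cup B$ is the hub or contains a marked element of $S_0$, which gives the second.

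If $X$ is an unmarked element of $S_0$ after step 2 of the gadget, then $Y\in\{X,X^*\}$. So a sampled pair can lie in $A\times B$ only if one of the $2R$ moves crosses the boundary of $S_0$. Each does so with probability at most $2\delta M^{-2}$, and $4R\delta\le1$.
\end{proof}

\begin{proposition}[Soundness]\label{prop:sound}
Fix $\gamma$, rates $z,z'\in(0,\gamma]$ and $\zeta>0$, and let $\rho=\rho(z,z')$. If $M$ is large enough, then in the \textsc{No} case all symmetric $A,B\subseteq\Omega^R$ satisfy
\[ \pi_{z,z'}^R(A\times B)\ge J_\rho\bigl(\pi_z^R(A),\pi_{z'}^R(B)\bigr)-\zeta . \]
\end{proposition}
\begin{proof}
We will choose $\kappa$ small, then $\tau$ small, and then $M$ large. Let $(X_\ell,Y_\ell)_{\ell\le R}$ be independent copies of the pair in Lemma~\ref{lem:corr}. Put $F=\kappa+(1-2\kappa)1_A$ and $f=K^{\otimes R}F$, and define $g$ from $B$ in the same way. Then $\E f(X)g(Y)$ is within $2\kappa$ of $\pi^R_{z,z'}(A\times B)$. Also, $J_\rho(\E f,\E g)$ is within $2\kappa$ of the value of $J_\rho$ in the statement.

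Let $f_\ell=\E[f\mid X_1,\dots,X_\ell]$ and $g_\ell=\E[g\mid Y_1,\dots,Y_\ell]$. We follow these martingales up to time $R'=R-\lceil\kappa R\rceil$. Since $R\ge\gamma M$, we may assume $R-R'\le2\kappa R$.

\emph{Step 1: the last coordinates can be dropped.} Let $f=\sum_If^I$ and $g=\sum_Ig^I$ be the Efron--Stein decompositions. Components with different index sets are uncorrelated. Tensorizing Lemma~\ref{lem:corr} gives $|\E f^Ig^I|\le\rho^{|I|}\|f^I\|\|g^I\|$. By symmetry these norms depend only on $|I|$, and at most a $2\kappa j$ fraction of the $j$-element sets are not contained in $[R']$. Therefore
\begin{equation}\label{eq:last}
|\E fg-\E f_{R'}g_{R'}|\le\sum_{I\not\subseteq[R']}\rho^{|I|}\|f^I\|\|g^I\|\le2\kappa\max_jj\rho^j\le\frac{2\kappa}{1-\rho}.
\end{equation}

\emph{Step 2: the increments are small.} Fix $\ell\le R'$ and $X_1,\dots,X_{\ell-1}$. Apply $K$ to the first $\ell-1$ coordinates of $F$ and substitute these values. This gives a symmetric $[0,1]$-valued function of the remaining $R-\ell+1\ge\kappa R$ coordinates. Let $\chi:\Omega\to[-1,1]$ be its Efron--Stein component on a single coordinate. By symmetry and orthogonality,
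\[ \|\chi\|^2\le\frac1{\kappa R}\le\frac\delta{\kappa\gamma}. \]
Since $K$ preserves $\pi_z$, we have $f_\ell-f_{\ell-1}=K\chi(X_\ell)$.

The set $W=\{|\chi|>\tau/2\}\cup\{|K\chi|>\tau\}$ has $\pi_z(W)\le5\delta/(\kappa\gamma\tau^2)$. For large $M$ it follows that $\bot\notin W$, because $\delta\le1/M$. It also follows that $W$ has density less than $M\delta$ in each of $U$ and $U^*$. So \eqref{eq:no} gives $\langle1_W,K1_W\rangle_{\pi_z}\le\delta/M$. A point at which $|K\chi|>\tau$ lies in $W$ and has $K1_W\ge\tau/2$. Hence $\Pr[|K\chi|>\tau]\le2\delta/(\tau M)$. The second moments of the increments sum to at most $1$, and $R\delta\le1$, so
\begin{equation}\label{eq:third}
\sum_{\ell\le R'}\E|f_\ell-f_{\ell-1}|^3\le\tau+\frac2{\tau M}.
\end{equation}
The same bound holds for $g$.

\emph{Step 3: induction along the martingales.} Condition on the first $\ell-1$ pairs and expand $J_\rho(f_\ell,g_\ell)$ to second order around $(f_{\ell-1},g_{\ell-1})=(\Phi(u),\Phi(v))$. The linear terms have mean zero. Put $P=(f_\ell-f_{\ell-1})/\varphi(u)$ and $P'=(g_\ell-g_{\ell-1})/\varphi(v)$. These are mean-zero functions of $X_\ell$ and $Y_\ell$, respectively. By \eqref{eq:hess} and Lemma~\ref{lem:corr}, the quadratic term has mean
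\[ \frac\psi2\bigl(\rho\|P\|^2+\rho\|P'\|^2+2\,\E PP'\bigr)\ge0 . \]
On $[\kappa,1-\kappa]^2$ the third derivatives of $J_\rho$ are bounded in terms of $\kappa$ and $\rho$. Summing over $\ell$ and using \eqref{eq:third}, we get
\[ \E f_{R'}g_{R'}\ \ge\ \E J_\rho(f_{R'},g_{R'})\ \ge\ J_\rho(\E f,\E g)-C(\kappa,\rho)\Bigl(\tau+\frac2{\tau M}\Bigr). \]
Together with \eqref{eq:last}, the total error is at most $4\kappa+2\kappa/(1-\rho)+C(\kappa,\rho)(\tau+2/(\tau M))$. Our order of choices makes this less than $\zeta$.
\end{proof}

\section{Reduction from Weighted Graphs to Bounded Degree}\label{sec:degree}

\begin{theorem}\label{thm:degree}
For each $\theta\in(0,1/2)$ there is $C$ such that the following holds for every fixed $d\ge C$. From a weighted graph of resolution $N$ one can construct, in time polynomial in $N$, a simple graph $G$ of maximum degree at most $d$. Its $n$ vertices are partitioned into clouds $V_X$ of size $\mu(X)n$, one for each node $X$, and it has two properties.
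\begin{enumerate}
\item[(a)] For $X\ne Y$, at most $dn\,w(X,Y)$ edges join $V_X$ to $V_Y$.
\item[(b)] If $G$ has a separation with measures $a,b$, and $s=1-a-b$, then there are disjoint node sets $A,B$ with
\[ \mu(A)\ge a-\theta s,\qquad\mu(B)\ge b-\theta s,\qquad w(A,B)\le Cs/d . \]
\end{enumerate}
\end{theorem}
\begin{proof}
Use the $D_1$-regular expanders of Section~\ref{sec:prelim} with $\kappa=\theta/8$, and put $D=\lfloor d/D_1\rfloor-1$. Let $V_X=[N\mu(X)]\times[N]^D$. For this $X$, give the label $Y$ to exactly $Nw(X,Y)/\mu(X)$ elements of $[N]$, and leave the other elements unlabeled. The vertex $(j_0,j_1,\dots,j_D)$ has $D$ \emph{ports}, which carry the labels of $j_1,\dots,j_D$. Thus the ports of a random vertex of $V_X$ have independent labels.

Place an expander on each cloud. For $X\ne Y$, there are $nDw(X,Y)$ ports labeled $Y$ in $V_X$, and equally many labeled $X$ in $V_Y$. Join these two sets of ports by the bipartite double cover of an expander. An edge between ports becomes an edge between the vertices that own them. Discard loops and repeated edges. All degrees are at most $D_1(D+1)\le d$, and (a) holds.

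For (b), let $(A',B')$ be the separation. Let $\alpha_X,\beta_X$ be the densities of $A',B'$ in $V_X$, and put $s_X=1-\alpha_X-\beta_X$. Since $(1-\alpha_X)(1-\beta_X)=\alpha_X\beta_X+s_X$, inequality \eqref{eq:mixing} gives $\alpha_X\beta_X\le2\kappa^2s_X$. Define
\[ A=\{X:\alpha_X\ge\theta/2,\ \alpha_X\ge\beta_X\},\qquad B=\{X:\beta_X\ge\theta/2,\ \beta_X>\alpha_X\}. \]
If $X\in B$, then $\alpha_X\le4\kappa^2s_X/\theta\le\theta s_X$. If $X\notin A\cup B$, then $s_X\ge1/2$, and again $\alpha_X\le\theta s_X$. Hence $a\le\mu(A)+\theta s$. In the same way $\beta_X\le\theta s_X$ for $X\notin B$, and $b\le\mu(B)+\theta s$.

Call $Y$ \emph{deficient} for $X\in A$ if less than a $\theta/4$ fraction of the ports labeled $Y$ in $V_X$ belong to vertices of $A'$. For nodes of $B$, define deficiency in the same way using $B'$. If $X\in A$, $Y\in B$ and $w(X,Y)>0$, then one of the two nodes is deficient for the other. Otherwise \eqref{eq:mixing} would produce an edge between $A'$ and $B'$.

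Fix $X\in A$. For a random vertex of $V_X$, let $\xi$ be the fraction of its ports that have deficient labels, and let $p_X=\E\xi$. Then $\Var\xi\le p_X/D$, while $\E[1_{A'}\xi]\le\theta p_X/4\le\alpha_Xp_X/2$. It follows that
\[ \frac{\alpha_Xp_X}2\le|\operatorname{Cov}(1_{A'},\xi)|\le\sqrt{\frac{\alpha_X(1-\alpha_X)p_X}D}. \]
As $1-\alpha_X\le2s_X$ and $\alpha_X\ge\theta/2$, we get $p_X\le16s_X/(\theta D)$. The same holds on $B$. Therefore
$w(A,B)\le\sum_{X\in A\cup B}\mu(X)p_X\le16s/(\theta D)$.
\end{proof}

\section{Hardness of Vertex Expansion}\label{sec:hardness}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix a small $\gamma>0$, and put $x=L^2=\eps\ln d$. We prove the theorem with completeness $(1+O(\gamma))\eps$ and soundness $(1-O(\gamma))\Gamma(x)$, where these two implied constants are absolute. The soundness will cover all sets when $\eps\ge\frac12(\ln d/d)^2$. The stated form then follows from Lemma~\ref{lem:cont} on rescaling $\eps$ and $\gamma$. Since $\Gamma(64)=1$, we may decrease $\eps$ and assume $x\le64$. All other implied constants in this proof depend only on $\gamma$, and $o(1)$ refers to $d\to\infty$, uniformly in $\eps$.

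\paragraph{Parameters.}
Choose a profile $t$ with $\E_it_i\le x/2$ and $\val(t)\ge(1-\gamma)\Gamma(x)$, whose length $k$ is bounded in terms of $\gamma$. For $x\le\gamma^2$, the profile $(x/2)$ works by Lemma~\ref{lem:curve}. For $\gamma^2\le x\le64$, a finite list of profiles suffices by Lemma~\ref{lem:cont}. Choose rational rates with
\[ (1+\gamma)t_i+\gamma x\ \le\ z_i\ln d\ \le\ (1+\gamma)t_i+2\gamma x . \]
Since $t_i\le32k$, all the rates are $O(1/\ln d)$. Also $\E_iz_i\le(1+5\gamma)\eps/2$. Write $\rho_{ij}=\rho(z_i,z_j)$ and $\sigma_{ij}^2=1-\rho_{ij}^2=(1-o(1))(z_i+z_j)/2$. Then
\begin{equation}\label{eq:sigma}
\sigma_{ij}=\Omega\Bigl(\frac L{\sqrt{\ln d}}\Bigr),\qquad
\sigma_{ij}=O\Bigl(\frac1{\sqrt{\ln d}}\Bigr),\qquad
\frac{t_i+t_j}{2\sigma_{ij}^2}\le(1+o(1))\frac{\ln d}{1+\gamma}.
\end{equation}
If $\eps\ge\frac12(\ln d/d)^2$, take a rational $h\in[\gamma^2\eps/2,\gamma^2\eps]$. Otherwise take $h=0$. Choose $M$ so large that $d/M^2\le\gamma^2\eps$ and that Proposition~\ref{prop:sound} holds with $\zeta=Ld^{-4}$ for all pairs of rates. Build the weighted graph of Section~\ref{sec:reduction}. Let $G$ be the graph obtained from it by Theorem~\ref{thm:degree} with $\theta=\gamma^2$.

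\paragraph{Completeness.}
Let $S$ be the union of the clouds of the set $A$ in Proposition~\ref{prop:complete}. Then $\gamma/4\le(1-3\gamma)R\delta/2\le\mu(S)\le\gamma$. By Theorem~\ref{thm:degree}(a),
\[ \mu(N(S))\le R\delta\,\E_iz_i+h+d/M^2\le(1+9\gamma)\,\eps R\delta/2 . \]
Hence $\phiv(S)\le(1+O(\gamma))\eps$.

\paragraph{Soundness.}
Let $S$ be a nonempty proper subset of the vertices. If $h=0$, assume also that $d^{-2}\le\mu(S)\le1-d^{-2}$. Put $a=\mu(S)$, $s=\mu(N(S))$, $b=1-a-s$ and $m=\min\{a,b\}$. We may suppose that $Q(a,b)\le(1-\gamma)\Gamma(x)$. Then \eqref{eq:Q} and \eqref{eq:curve} give
\[ m\ge\gamma\min\{a,1-a\}>0,\qquad s\le a,\qquad s\le\min\{1,c_0L\}\,m/\gamma . \]
By Theorem~\ref{thm:degree}(b) there are disjoint node sets $A,B$ with
\[ \mu(A)\ge a-\theta s\ge m/2,\qquad\mu(B)\ge b-\theta s\ge m/2,\qquad w(A,B)=O(Lm/d). \]

We first check that $m\ge d^{-3}$ and that neither set contains the hub. This is clear if $h=0$, so let $h>0$. If the hub were in $A\cup B$, we would have $w(A,B)\ge hm/2$, and so $h=O(L/d)$. This is false for large $d$, because $hd/L=\Omega(\sqrt{\ln d})$. Thus the hub lies outside $A\cup B$. It follows that $h\le(1+2\theta)s=O(m)$, which gives $m\ge d^{-3}$.

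Let $a_i=\Phi(u_i)$ and $b_i=\Phi(v_i)$ be the relative measures of $A$ and $B$ in type $i$. Then $\E_ia_i\ge a-\theta s$ and $\E_ib_i\ge b-\theta s$. Proposition~\ref{prop:sound} gives
\begin{equation}\label{eq:small}
J_{\rho_{ij}}(a_i,b_j)\le2k^2w(A,B)+\zeta=O(Lm/d)\qquad\text{for all }i,j .
\end{equation}
Some $b_j$ is at least $m/2$, and $J_{\rho_{ij}}(a_i,b_j)\ge a_i+b_j-1$. So every $a_i$ is at most $1-m/4$. Likewise every $b_j$ is at most $1-m/4$. We claim that
\begin{equation}\label{eq:gap}
u_i+v_j\le-\sqrt{t_i+t_j}\qquad\text{for all }i,j .
\end{equation}
If $a_i$ and $b_j$ are both below $m/\ln d$, this holds for large $d$, because $t_i+t_j=O(1)$. Otherwise, by symmetry, let $a_i\ge m/\ln d$. Then $\min\{a_i,1-a_i\}\ge m/\ln d\ge d^{-4}$. Hence $|u_i|=O(\sqrt{\ln d})$ and $\sigma_{ij}|u_i|=O(1)$. If \eqref{eq:gap} failed, Lemma~\ref{lem:tail} and \eqref{eq:sigma} would give
\[ J_{\rho_{ij}}(a_i,b_j)\ \ge\ \frac{\sigma_{ij}\,m}{15\ln d}\ \Phi\Bigl(-\frac{\sqrt{t_i+t_j}}{\sigma_{ij}}-O(1)\Bigr)\ \ge\ Lm\,d^{-1/(1+\gamma)-o(1)} . \]
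This contradicts \eqref{eq:small}, and the claim follows.

Thus $p=-u$ and $q=-v$ satisfy the constraints of Definition~\ref{def:curve}. Entries equal to $+\infty$ can be replaced by large finite numbers. So $(a-\theta s,b-\theta s)$ is feasible for $t$. Using $s\le a$, we conclude that
\[ (1-\gamma)\Gamma(x)\le\val(t)\le Q(a-\theta s,b-\theta s)\le\frac{1+2\theta}{1-\theta}\,\phiv(S). \qedhere \]
\end{proof}

\section{An Optimal Algorithm for Vertex Expansion}\label{sec:algo}

We may assume that $G$ is connected, since otherwise a component has expansion $0$. We use Roch's semidefinite program \cite{roch}, with vectors $y_u$ and budgets $\alpha_u\ge0$:
\begin{equation}\label{eq:sdp}
\begin{aligned}
\lambda^*=\min\ \E_u\alpha_u\quad\text{subject to}\quad
&\|y_u-y_v\|^2\le\alpha_u+\alpha_v\quad\text{for }uv\in E,\\
&\E_uy_u=0,\qquad\E_u\|y_u\|^2=1 .
\end{aligned}
\end{equation}
For a connected graph $\lambda^*\ge1/\mathrm{poly}(n)$. So a feasible solution of value $\lambda\le(1+1/d)\lambda^*$ can be found in polynomial time. As usual, we suppress issues of numerical precision.

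\begin{lemma}\label{lem:relax}
If $\eps=\phiv(G)<1$, then $4\lambda^*\le\eps/(1-\eps)$.
\end{lemma}
\begin{proof}
Let $S$ be optimal, and let $a,s,b$ be the measures of $S$, $N(S)$ and the remaining vertices. Let $f$ equal $1,0,-1$ on these three sets. Every edge satisfies $(f_u-f_v)^2\le1_{N(S)}(u)+1_{N(S)}(v)$, and $\Var f\ge4ab$. Centering and scaling gives $\lambda^*\le s/(4ab)$. Now use $s=\eps a(1-a)$ and $b\ge(1-\eps)(1-a)$.
\end{proof}

\begin{proposition}\label{prop:round}
For every $\gamma>0$ and all $d\ge d_0(\gamma)$, a feasible solution of \eqref{eq:sdp} of value $\lambda$ can be rounded in randomized polynomial time to a set with $\phiv(S)\le(1+\gamma)\Gamma(4\lambda\ln d)$.
\end{proposition}

\begin{proof}
Let $\gamma<1/10$. It is enough to obtain the factor $1+O(\gamma)$ with probability $\Omega(\gamma)$, since we can repeat and keep the best set. Below, $o(1)$ refers to $d\to\infty$ with $\gamma$ fixed, uniformly in the input. Put $x=L^2=4\lambda\ln d$. If $x\ge64$, output the complement of a vertex, which has expansion at most $1+1/d$. From now on $L<8$, so $\Gamma(x)\ge L/10$ by \eqref{eq:curve}.

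Let $\zeta=(\ln d)^{-1/2}$, and let $e$ be a top unit eigenvector of $\Sigma=\E_uy_uy_u^{\top}$.

\paragraph{Case 1: one of the functions $\|y_u\|$ and $\langle e,y_u\rangle$ has variance at least $\zeta$.}
Call this function $f$. Every edge has $|f_u-f_v|\le\sqrt{\alpha_u}+\sqrt{\alpha_v}$. We apply a sweep of the kind used in \cite{bht,oz}. Shift $f$ to have median $0$, and change its sign if necessary so that $\|f^+\|^2\ge\zeta/2$. For $\tau>0$ let $S_\tau=\{u:f_u-\sqrt{\alpha_u}>\tau\}$. Then $\mu(S_\tau)\le1/2$, and $S_\tau\cup N(S_\tau)\subseteq\{u:f_u+\sqrt{\alpha_u}>\tau\}$. Integrating against $2\tau\,d\tau$ shows that some nonempty $S_\tau$ satisfies
\[ 1+\frac{|N(S_\tau)|}{|S_\tau|}\le\frac{\|(f+\sqrt\alpha)^+\|^2}{\|(f-\sqrt\alpha)^+\|^2}\le\biggl(\frac{\|f^+\|+\sqrt\lambda}{\|f^+\|-\sqrt\lambda}\biggr)^2=1+O\bigl(\sqrt{\lambda/\zeta}\bigr). \]
Here $\sqrt{\lambda/\zeta}=L(\ln d)^{-1/4}/2=o(L)$. So the best sweep set has $\phiv(S_\tau)=o(L)\le\Gamma(x)$.

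\paragraph{Case 2: both variances are less than $\zeta$.}
In this case
\begin{equation}\label{eq:round}
\E_u(\|y_u\|-1)^2\le2\zeta,\qquad\E_{u,v}\langle y_u,y_v\rangle^2=\operatorname{tr}\Sigma^2\le\zeta .
\end{equation}
The numbers $t_u=2\alpha_u\ln d$ form a profile of mean $x/2$. Draw a standard Gaussian vector $g$, and put
\[ f_u=\langle g,y_u\rangle,\qquad \xi_u=\max_{v:\,uv\in E}\bigl(|f_u-f_v|-\sqrt{t_u+t_v}\bigr)^+ . \]
A standard Gaussian $Z$ has $\E(|Z|-\sqrt{2\ln d})^+\le2\varphi(\sqrt{2\ln d})\le1/d$. Bounding the maximum by a sum gives
\begin{equation}\label{eq:excess}
\E_g\E_u\,\xi_u\le\frac1{nd}\sum_u\sum_{v:\,uv\in E}\sqrt{\alpha_u+\alpha_v}\le2\sqrt\lambda=\frac L{\sqrt{\ln d}} .
\end{equation}
Suppose that numbers $p_u,q_u\in(-\infty,\infty]$, chosen independently of $g$, satisfy $p_u+q_v\ge\sqrt{t_u+t_v}$ for all $u,v$. By the definition of $\xi$, the sets
\begin{equation}\label{eq:AB}
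A=\{u:f_u+\xi_u<-p_u\},\qquad B=\{u:f_u>q_u\}
\end{equation}
form a separation. We claim that, with probability $1-o(1)$,
\begin{equation}\label{eq:conc}
\mu(A)=\E_u\Phi(-p_u)+o(1),\qquad\mu(B)=\E_u\Phi(-q_u)+o(1).
\end{equation}
By \eqref{eq:round}, for all but an $o(1)$ fraction of the pairs $u,v$, the covariance matrix of $(f_u,f_v)$ is within $o(1)$ of the identity. The law of such a pair is within $o(1)$ of the standard one in total variation. So, for any fixed thresholds $\tau_u$, the fraction of vertices with $f_u<\tau_u$ has mean $\E_u\Phi(\tau_u)+o(1)$ and variance $o(1)$. The same is true for $-f$. By \eqref{eq:excess}, with probability $1-o(1)$ all but an $o(1)$ fraction of the vertices have $\xi_u\le(\ln d)^{-1/4}$. Chebyshev's inequality now gives \eqref{eq:conc}. It remains to choose $p$ and $q$.

\medskip\noindent\emph{Suppose that $L\le\gamma$.}
Take $r_u$ from Lemma~\ref{lem:radius}, draw $\tau$ uniformly from $[-\gamma,\gamma]$, and put $p_u=r_u-\tau$ and $q_u=r_u+\tau$. A vertex lies outside $A\cup B$ exactly when $-r_u-\xi_u\le f_u-\tau\le r_u$.

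The event $|f_u-\tau|\le r_u$ has probability at most $2r_u/((1-\gamma)\sqrt{2\pi})$ if $\|y_u\|\ge1-\gamma$. For the other vertices its probability is at most $r_u/\gamma$. These vertices form an $o(1)$ fraction, so they contribute $o(L)$ on average, by Cauchy--Schwarz and Lemma~\ref{lem:radius}. The remaining interval, of length $\xi_u$, contributes at most $\E\xi_u/(2\gamma)$, which is $o(L)$ on average by \eqref{eq:excess}. Thus $s=1-\mu(A)-\mu(B)$ has mean at most $(1+2\gamma)L/\sqrt{2\pi}$.

By Markov's inequality, $s\le(1+\gamma)\E s$ with probability at least $\gamma/2$. By \eqref{eq:conc}, $|\mu(A)-1/2|\le\gamma$ with probability $1-o(1)$. When both events occur,
\[ \phiv(A)\le(1+O(\gamma))\,c_0L\le(1+O(\gamma))\,\Gamma(x), \]
where the last step uses \eqref{eq:curve} and $L\le\gamma$.

\medskip\noindent\emph{Suppose that $\gamma<L<8$.}
Now $\Gamma(x)\ge\gamma/10$, so an additive error of $O(\gamma^2)$ is acceptable. Let $H$ be a large integer depending on $\gamma$, and let $\tilde t_u$ be $t_u$ rounded down to a multiple of $1/H$. Lemma~\ref{lem:balanced} gives vectors $p,q$ for the profile $\tilde t$ with $a,b\ge m$ and $Q(a,b)\le\Gamma(x)+\gamma^2$, where $m>0$ depends only on $\gamma$. We may assume that $p_u$ and $q_u$ depend only on $\tilde t_u$. Indeed, replacing each by its minimum over the vertices with the same $\tilde t_u$ preserves the constraints and can only increase $a$ and $b$.

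Add $H^{-1/2}$ to every entry of $p$ and $q$, so that the constraints hold for $t$. Then round every entry up to the grid $(H^{-1}\mathbb Z\cap[-H,H])\cup\{\infty\}$, and set $p_u=q_u=\infty$ whenever $\tilde t_u>H$. These steps change $a$ and $b$ by $O(H^{-1/2})$. If $H$ and $d$ are large, \eqref{eq:conc} shows that the resulting set $A$ has $\phiv(A)\le\Gamma(x)+2\gamma^2$ with probability $1-o(1)$.

The final vector $p$ is described by a function from $\{0,1/H,\dots,H\}$ to the grid. The number of such functions depends only on $\gamma$. The algorithm forms the set $A$ of \eqref{eq:AB} for each of them and returns the best nonempty proper one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:algo}]
Let $\eps=\phiv(G)$, solve \eqref{eq:sdp}, and apply Proposition~\ref{prop:round} with $\gamma/2$. If $\eps\ln d\ge64$, then $\Gamma(4\lambda\ln d)\le1=\Gamma(\eps\ln d)$. Otherwise $\eps=o(1)$, and Lemma~\ref{lem:relax} gives $4\lambda\le(1+o(1))\eps$. Lemma~\ref{lem:cont} then yields $\Gamma(4\lambda\ln d)\le(1+o(1))\Gamma(\eps\ln d)$.
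\end{proof}

\appendix
\section{Omitted Proofs}

\begin{proof}[Proof of Corollary~\ref{cor:search}]
We use the standard peeling argument, which also appears in \cite{lrv}, and check that it loses only a factor $1+o(1)$. Suppose that the algorithm exists, and put $\beta=(1-\gamma)\Gamma(\eps\ln d)<1$. By Lemma~\ref{lem:cont}, we can choose $\gamma'=\gamma'(\gamma)$ so that Theorem~\ref{thm:main}, applied with $\gamma'$ and $\eps'=(1-\gamma')\eps$, has soundness at least $(1-\gamma/2)\Gamma(\eps\ln d)$.

Let $G$ be a \textsc{Yes} instance of that theorem. Its set $S$ has measure between $c$ and $1/2$, and $d$ is large. So every $W$ with $\mu(W)>1-d^{-2}$ satisfies $\phiv(G[W])\le\eps$, as the set $S\cap W$ shows.

Start with $W_0=V$. While $\mu(W_{i-1})>1-d^{-2}$, run the algorithm on $G[W_{i-1}]$. This gives a separation of $G[W_{i-1}]$ with $Q\le\beta$, both of whose sides are nonempty. Let $W_i$ be its larger side, and let $Z_i$ be the set of vertices of $W_{i-1}$ on neither side. Listing the larger side first does not increase $Q$, because $a(1-a)=ab+as$. Therefore
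\[ |Z_i|\le\beta\,|W_i|\,\frac{|W_{i-1}|-|W_i|}{|W_{i-1}|},\qquad\text{and in particular}\qquad|W_i|\ge|W_{i-1}|/3 . \]
Let the process stop at step $r$. Write $\omega=\mu(W_r)\in[1/4,1-d^{-2}]$ and $\xi=1-\mu(W_{r-1})<d^{-2}$. Since $N(W_r)\subseteq Z_1\cup\dots\cup Z_r$,
\[ \frac{\mu(N(W_r))}\beta\le\xi+\omega-\frac{\omega^2}{1-\xi}\le\omega(1-\omega)+\xi(1-\omega^2)\le(1+8d^{-2})\,\omega(1-\omega). \]
Thus $\phiv(W_r)\le(1+8d^{-2})\beta$, which is below the soundness for large $d$. A \textsc{No} instance has no such set with measure in $[d^{-2},1-d^{-2}]$.

Every output of the algorithm can be checked, so repetition makes its failure probability negligible. Accepting exactly when such a set $W_r$ is found decides an NP-hard problem with one-sided error. Hence ${\sf NP}={\sf RP}$.
\end{proof}

\end{document}
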